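\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\1{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Normal Approximation of Functionals of Point Processes:\\ Application to Non-linear Hawkes Processes}
\author{Claude}
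\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Berry--Esseen bounds, in the Wasserstein and Kolmogorov distances, for additive functionals of counting processes whose intensity depends on the past in a contracting way. For non-linear Hawkes processes, the stability condition of Brémaud and Massoulié is enough. The standardized martingale always converges at rate $T^{-1/2}$. The standardized number of events converges at rate $T^{-1/2}(1+\int_0^T\sqrt t\,|\phi(t)|dt)$, where $\phi$ is the kernel, and this rate is attained. We also find the optimal Wasserstein bound for arbitrary predictable intensities; in the self-normalized case it is $\sqrt{\log T/T}$.
\end{abstract}

\section{Introduction}

Stein's method and Malliavin's calculus were brought together on the Poisson space by Peccati, Solé, Taqqu and Utzet in \cite{PSTU}. Through the Poisson imbedding of Brémaud and Massoulié \cite{BM}, these tools reach counting processes with a stochastic intensity. The main example is the non-linear Hawkes process $H$, with intensity
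\begin{equation}\label{eq:hawkes}
\lambda_t=h\Big(\mu+\int_{(0,t)}\phi(t-s)\,dH_s\Big),\qquad h\ge0\text{ $\alpha$-Lipschitz},\qquad \alpha\|\phi\|_1<1 .
\end{equation}
Two quantities are of interest: the martingale $M_T=H_T-\int_0^T\lambda_tdt$ and the number of events $H_T$. In the linear case, their central limit theorems (CLT) are proved by Bacry, Delattre, Hoffmann and Muzy in \cite{BDHM}. Wasserstein rates are given in \cite{HHKR,KPR}, and Khabou and Torrisi \cite{KT} obtain Kolmogorov bounds from the cluster representation.

In the non-linear case, a first bound for $M_T$ is due to Torrisi \cite{Tor}. The work closest to ours is that of Coutin, Massat and Réveillac \cite{CMR}. For a Poisson measure $N$ and positive predictable processes $f^T$ and $g^T$, they state a general Wasserstein bound for
\begin{equation}\label{eq:FT}
F^T=\iint_{(0,T]\times\RR_+}\frac{\1_{\theta\le f^T(t)}}{\sqrt{Tg^T(t)}}\,\big(N(dt,d\theta)-dt\,d\theta\big).
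\end{equation}
When $\phi$ is locally bounded and $\int_0^\infty t|\phi(t)|dt<\infty$, they deduce that
\begin{equation}\label{eq:CMR}
d_W\big(M_T/\sqrt T,\ \sigma G\big)\le C/\sqrt T,\qquad G\sim\mathcal N(0,1),
\end{equation}
where $\sigma^2$ is the stationary mean intensity. Under the same moment condition, Massat gives a functional rate for the martingale in \cite{M1}, and a rate for the integrated intensity of a linear process in \cite{M2}.

Less is known about $H_T$, which in the non-linear case is no longer a linear functional of the martingale. Zhu \cite{Zhu} proves a CLT when $h$ is increasing and $\phi$ is positive, decreasing and has a first moment; see Wang and Zhu \cite{WZ} for moderate deviations in the monotone setting. Signed kernels with compact support are treated by renewal arguments in \cite{CGMT,CCC}. We know of no earlier Berry--Esseen bound for $H_T$ in the non-linear case.

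\medskip\noindent
In this paper we determine the rates that hold under \eqref{eq:hawkes} alone. Let $d$ be the Wasserstein or the Kolmogorov distance, and let $h(\mu)>0$, so that $H$ is not identically zero. Theorem \ref{thm:hawkes} gives
\begin{equation}\label{eq:intro}
d\bigg(\frac{M_T}{\sqrt{\EE H_T}},G\bigg)\le\frac C{\sqrt T},\qquad
d\bigg(\frac{H_T-\EE H_T}{\sqrt{\Var H_T}},G\bigg)\le\frac C{\sqrt T}\Big(1+\int_0^T\sqrt t\,|\phi(t)|\,dt\Big).
\end{equation}
The second bound tends to $0$ for every integrable $\phi$, so the CLT for $H_T$ needs no monotonicity, sign or moment condition. One might expect the rate $T^{-1/2}$ to hold for $H_T$ as it does for $M_T$. Theorem \ref{thm:sharp} disproves this: the second bound in \eqref{eq:intro} is attained at every speed slower than $T^{-1/2}$.

The condition $\int\sqrt t\,|\phi|<\infty$ already occurs in \cite{BDHM}, where it controls the centering. A threshold at the exponent $1/2$ also occurs in Jirak's theorems for stationary sequences \cite{J1,J2}. There it concerns $L^p$ coupling coefficients, which for a counting process are $p$-th roots of probabilities and call for a much faster decay of $\phi$.

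The bounds \eqref{eq:intro} follow from a general estimate, Theorem \ref{thm:main}, which covers random normalizations as well as functionals that are not martingales. It involves no Malliavin derivative. For arbitrary $f^T$ and $g^T$, Theorem \ref{thm:free} gives the optimal bound for \eqref{eq:FT}. The example showing its optimality also shows that the general bound of \cite{CMR} needs an additional hypothesis (Remark \ref{rem:CMR}).

\medskip\noindent
Section \ref{sec:prel} recalls the tools. The general estimates are in Section \ref{sec:general}. They are applied to non-linear Hawkes processes in Section \ref{sec:hawkes}, and to locally stationary and nearly unstable ones in Section \ref{sec:other}. Section \ref{sec:tech} contains the lemmata on which Theorem \ref{thm:main} rests.

\section{Notations and preliminaries}\label{sec:prel}

We always take $T\ge1$, and $G$ is a standard Gaussian variable. The positive constants $c$ and $C$ never depend on $T$. We write $A\asymp B$ for $cB\le A\le CB$.

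\subsection{Stochastic analysis on the Poisson space}

Let $N$ be a Poisson measure on $(0,T]\times\RR_+$ with Lebesgue intensity, defined on its canonical space, with natural filtration $(\mathcal F_t)$. The letters $x$ and $y$ always stand for points
$$x=(t,\theta),\qquad y=(r,\vartheta).$$
For a random variable $F$, we write $F^x$ for its value after the atom $x$ is added to $N$, and $D_xF=F^x-F$. The conditional expectation $\EE_tF$ is obtained by keeping the atoms before time $t$ and integrating out the others. It is predictable in $t$, and $D_x\EE_sF=\1_{t<s}\EE_sD_xF$. For a predictable $\zeta$ with $\EE\int\zeta_x^2dx<\infty$, we set $\delta(\zeta)=\int\zeta_x(N(dx)-dx)$.

The Mecke formula \cite[Theorem 4.1]{LP} states that $\EE\int Z_xN(dx)=\EE\int (Z_x)^xdx$ for measurable $Z\ge0$. In particular, an almost sure property survives the addition of $x$, for almost every $x$. Statements involving $x$ or $y$ are meant almost everywhere. For $F\in L^2$, the Clark--Ocone formula \cite{LP11} and the isometry give
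\begin{equation}\label{eq:CO}
F=\EE F+\delta\big(x\mapsto\EE_tD_xF\big),\qquad \EE[F\delta(\zeta)]=\EE\int\zeta_x\,\EE_t[D_xF]\,dx .
\end{equation}

\subsection{Stein's method}

The distances $d_W(X,Y)$ and $d_K(X,Y)$ are the suprema of $|\EE q(X)-\EE q(Y)|$ over $1$-Lipschitz functions $q$ and over indicators of half-lines, respectively. The letter $d$ stands for either of them. For a Lipschitz function $q$, Stein's equation
$$v_q'(z)-zv_q(z)=q(z)-\EE q(G)$$
has a solution such that (see \cite[Lemma 2.4]{CGS})
\begin{equation}\label{eq:stein}
\|v_q'\|_\infty\le\|q'\|_\infty,\qquad\|v_q''\|_\infty\le2\|q'\|_\infty,\qquad\text{and}\qquad \|v_q\|_\infty,\ \|v_q'\|_\infty\le2\quad\text{if }0\le q\le1 .
\end{equation}

\section{General estimates for counting processes}\label{sec:general}

\subsection{Notations and assumptions}

Consider measurable functions $\boldsymbol\lambda(t,\omega)\ge0$, $\mathbf a(t,\omega)$ and $\mathbf b(t,\omega)$ of a time $t\in(0,T]$ and a finite set $\omega\subset(0,T]$, which depend on $\omega$ only through $\omega\cap(0,t)$. Put $\mathbf u(t,\theta,\omega)=\mathbf a(t,\omega)\1_{\theta\le\boldsymbol\lambda(t,\omega)}$.

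\begin{assumption}\label{ass:stable}
There are $\nu>0$, $\rho\in(0,1)$ and a function $\kappa\ge0$, vanishing outside $(0,T]$ and with $\|\kappa\|_1\le\rho$, such that:
\begin{enumerate}
\item $\boldsymbol\lambda(t,\emptyset)\le\nu$, $|\mathbf a|\le1$, and $\mathbf b(\cdot,\emptyset)$ is integrable;
\item adding a point $s<t$ to $\omega$ changes $\boldsymbol\lambda(t,\omega)$ and $\mathbf b(t,\omega)$ by at most $\kappa(t-s)$, and changes $\mathbf u(t,\cdot,\omega)$ by at most $\kappa(t-s)$ in $L^1(d\theta)$.
\end{enumerate}
\end{assumption}

\begin{notation}
Let $H$ be the set of times $t$ of the atoms $(t,\theta)$ of $N$ such that $\theta\le\boldsymbol\lambda(t,H)$. It is built point after point, and it is finite by Lemma \ref{lem:weights}. We write $H(I)=\#(H\cap I)$ and $H_t=H((0,t])$. The values of the above functions at $\omega=H$ are denoted by $\lambda_t,a_t,b_t,u_x$. We set $\Lambda(I)=\int_I\lambda_tdt$ and
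$$S=\int_0^Ta_t\,(dH_t-\lambda_tdt)+\int_0^Tb_t\,dt=\delta(u)+\int_0^Tb_t\,dt .$$
\end{notation}

The choices $(\mathbf a,\mathbf b)=(1,0)$, $(1,\boldsymbol\lambda)$ and $(0,\boldsymbol\lambda)$ give the martingale, the number of events and the integrated intensity. Up to a constant factor, $F^T$ corresponds to $\lambda=f^T$, $a=(g^T)^{-1/2}$ and $b=0$.

\subsection{Upper bounds and their optimality}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:stable} hold and suppose that $\Var S\ge\varsigma^2T$ for some $\varsigma>0$. Set $m=0$ if $\mathbf b\equiv0$, and $m=\int_0^T\sqrt t\,\kappa(t)dt$ otherwise. Then, for $d=d_W$ and for $d=d_K$,
$$d\bigg(\frac{S-\EE S}{\sqrt{\Var S}},G\bigg)\le C\,\frac{1+m}{\sqrt T},$$
where $C$ depends only on $\rho$, $\nu$ and $\varsigma$.
\end{theorem}

The next two statements describe what remains true without any stability assumption.

\begin{theorem}\label{thm:free}
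Let $f^T\ge0$ and $g^T\ge g_0>0$ be predictable, with $\EE\int_0^Tf^T/g^T\,dt<\infty$. There is a universal constant $C$ such that, for every $\sigma>0$,
$$d_W(F^T,\sigma G)\le C\,\EE\bigg[\Big|\sigma^2-\frac1T\int_0^T\frac{f^T(t)}{g^T(t)}dt\Big|^{1/2}\bigg]+C\sqrt{\frac{\log(e+\sigma^2g_0T)}{g_0T}} .$$
\end{theorem}

\begin{proposition}\label{prop:free}
Both terms are optimal. For all large $T$, each of the following holds for some $f^T$ that depends only on the previously accepted points:
\begin{enumerate}
\item $g^T\equiv1$, $\frac12\le f^T\le\frac32$, $|1-\frac1T\int_0^Tf^Tdt|\le T^{-1/2}$, and $d_W(F^T,G)\ge c\,T^{-1/4}$;
\item $1\le f^T=g^T\le4$ and $d_W(F^T,G)\ge c\sqrt{\log T/T}$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:CMR}
In the first example, Theorem 3.2.7 of \cite{CMR} would give $d_W(F^T,G)\le CT^{-1/2}$, so that theorem does not hold in its stated generality. Its proof uses \cite[Lemma 8.2]{CMR}, which assumes that adding a point never lowers the intensity. This fails in the example, and also for Hawkes processes with inhibition. Theorem \ref{thm:hawkes} shows that \eqref{eq:CMR} is nevertheless true.
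\end{remark}

\begin{remark}
For discrete martingales with bounded increments, Guo \cite{Guo} proves the analogue of Theorem \ref{thm:free} with $\log$ in place of $\sqrt{\log}$, and shows that the first term is optimal; see also Röllin \cite{Rol}. The new points here are the square root and its optimality. Examples that steer a martingale according to its current position go back to Bolthausen \cite{B82}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $F=S-\EE S$, $V=\int(\EE_tD_xS)^2dx$ and $\Sigma^2=\Var S=\EE V$. By \eqref{eq:A} and Lemma \ref{lem:weights}, we have $\Sigma\asymp\sqrt T$. For a Lipschitz $q$, let $v(z)=\Sigma\,v_q(z/\Sigma)$. Stein's equation gives
$$\Sigma^2\big(\EE q(F/\Sigma)-\EE q(G)\big)=\EE\big[(\EE V-V)v'(F)\big]+\EE\big[Vv'(F)-Fv(F)\big].$$
We bound the first term by Lemma \ref{lem:variance} and the second by Lemma \ref{lem:remainder}. With $\mathcal E=(1+m)/\sqrt T$, we obtain
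\begin{equation}\label{eq:master}
|\EE q(F/\Sigma)-\EE q(G)|\le C\mathcal E\bigg(\|v_q'\|_\infty+\sup_{1\le k\le C\sqrt T}\EE\Big|v_q''\Big(\frac{F+kL}\Sigma\Big)\Big|\bigg),
\end{equation}
where $L$ is independent of $F$ with density $\frac12e^{-|z|}$. By \eqref{eq:stein}, this proves the Wasserstein bound.

For the Kolmogorov distance $\mathcal K=d_K(F/\Sigma,G)$, we use a self-bounding argument in the manner of \cite{B84}. Let $q$ be equal to $1$ on $(-\infty,z_0]$, equal to $0$ on $[z_0+\eta,\infty)$, and affine in between. Differentiating Stein's equation and using \eqref{eq:stein}, we get
$$|v_q''(z)|\le2+2|z|+\eta^{-1}\1_{[z_0,z_0+\eta]}(z).$$
The variable $F/\Sigma$ falls in any interval of length $\eta$ with probability at most $\eta+2\mathcal K$. Hence the right-hand side of \eqref{eq:master} is at most $C'\mathcal E(1+\mathcal K/\eta)$, uniformly in $z_0$. It follows that $\mathcal K\le\eta+C'\mathcal E(1+\mathcal K/\eta)$. The choice $\eta=2C'\mathcal E$ gives $\mathcal K\le6C'\mathcal E$.
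\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By scaling, it is enough to prove that, for any square integrable predictable $u$ with $|u|\le\beta$,
\begin{equation}\label{eq:free}
d_W(F_T,G)\le C\,\EE|1-V_T|^{1/2}+C\beta\sqrt{\log(e+\beta^{-2})},
\end{equation}
where $F_t=\delta(u\1_{(0,t]})$ and $V_t=\int_{r\le t}u_y^2dy$.

Let $\tau=T\wedge\inf\{t:V_t=1\}$ and $s_t=1+\beta^2-V_t$. For a $1$-Lipschitz $q$, put $U(s,z)=\EE q(z+\sqrt sG)$. Primes denote derivatives in $z$. We have $\partial_sU=U''/2$ and $|U^{(n)}|\le C_ns^{(1-n)/2}$ for $n\ge1$. Lenglart's inequality \cite{Len} gives $\EE|F_T-F_\tau|\le3\,\EE(V_T-V_\tau)^{1/2}$, and $|U(s,\cdot)-U(s',\cdot)|\le|s-s'|^{1/2}$. Therefore
\begin{equation}\label{eq:reduce}
\EE q(F_T)-\EE q(G)=\EE U(s_\tau,F_\tau)-U(s_0,0)+O\big(\beta+\EE|1-V_T|^{1/2}\big).
\end{equation}
For a smooth $\Phi$ with bounded derivatives, the formulas of Itô and Taylor give
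\begin{equation}\label{eq:ito}
\EE\Phi(s_\tau,F_\tau)-\Phi(s_0,0)=\EE\int_0^\tau\big(\tfrac12\Phi''-\partial_s\Phi\big)(s_t,F_t)\,dV_t+\frac16\EE\int_{t\le\tau}u_x^3\,\Phi'''(s_t,\hat F_x)\,dx,
\end{equation}
with $|\hat F_x-F_t|\le\beta$.

Take first $\Phi=(U')^2+s(U'')^2$. Then $\frac12\Phi''-\partial_s\Phi=s(U''')^2$, $|\Phi|\le C$ and $|\Phi'''|\le Cs^{-3/2}$. Since $\beta\int_{\beta^2}^\infty s^{-3/2}ds=2$, we find
\begin{equation}\label{eq:square}
\EE\int_0^\tau s_t\,U'''(s_t,F_t)^2\,dV_t\le C .
\end{equation}
Take next $\Phi=U$. Since $|U^{(4)}|\le Cs^{-3/2}$,
\begin{equation}\label{eq:third}
\EE U(s_\tau,F_\tau)-U(s_0,0)=\frac16\EE\int_{t\le\tau}u_x^3\,U'''(s_t,F_t)\,dx+O(\beta).
\end{equation}
By \eqref{eq:square} and the Cauchy--Schwarz inequality, the last expectation is at most $C\beta\big(\int_{\beta^2}^{1+\beta^2}ds/s\big)^{1/2}$ in absolute value. This proves \eqref{eq:free}.
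\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
1. Let $\ell=\sqrt T$ and $\Theta=\ell^{-1/2}\big(N((0,T-\ell]\times[0,1))-(T-\ell)\big)$. Take $f^T=1$ up to time $T-\ell$, and $f^T=1+\frac12\cos\Theta$ afterwards. For each integer $j\ne0$ we have $\EE e^{\mathrm ij\Theta}\to0$, so $\Theta$ becomes uniform modulo $2\pi$. Conditioning on $\mathcal F_{T-\ell}$, we get
$$\EE\cos(T^{1/4}F^T)\longrightarrow\frac1{2\pi}\int_0^{2\pi}e^{-1/2-(\cos z)/4}\cos z\,dz<0,$$
whereas $\EE\cos(T^{1/4}G)\to0$. The test function $T^{-1/4}\cos(T^{1/4}z)$ gives the claim.

2. We keep the notation of the previous proof, with $\beta=T^{-1/2}$, $V_t=t/T$ and $\tau=T$. Let $n$ be the largest integer with $4^n\le T^{1/4}$. For $1\le k\le n$ and $s\in J_k=(16^{-k},2\cdot16^{-k}]$, put $\Xi(s,z)=-\cos(4^kz)$. Put $\Xi=0$ for the other values of $s$. We define the intensity by
$$f^T(t)^{-1/2}=\tfrac14\big(3+\Xi(s_t,F_{t-})\big).$$
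This is well posed, since between its jumps $F$ solves a differential equation that is Lipschitz in space. The test function is given by a classical complex Riesz product:
$$q'(z)=\operatorname{Im}\prod_{k=1}^n\big(1+\mathrm i\,n^{-1/2}\cos(4^kz)\big)=\sum_{j\in4\ZZ}q_je^{\mathrm ijz}.$$
Here $|q'|\le\sqrt e$, the coefficients $q_j=q_{-j}$ are real, and $|q_j|\le1/(2\sqrt n)=q_{4^k}$. By \eqref{eq:reduce} and \eqref{eq:third},
$$\EE q(F^T)-\EE q(G)=\frac\beta{24}\int_0^T\EE\big[(3U'''+\Xi U''')(s_t,F_t)\big]\,dV_t+O(\beta).$$
Formula \eqref{eq:ito} on $[0,t]$ with $\Phi=U'''$ gives $|\EE U'''(s_t,F_t)|\le C+C\beta s_t^{-3/2}$. So the term $3U'''$ contributes $O(\beta)$. If $s_t\in J_k$, then $V_t\ge1/2$ and $j^2e^{-s_tj^2/2}\le16^k$ for all $j$. Hence
$$\EE(\Xi U''')(s_t,\sqrt{V_t}\,G)=\sum_jq_j\,j^2e^{-s_tj^2/2}e^{-V_t(j-4^k)^2/2}\ge\frac{16^k}{2\sqrt n}\Big(e^{-1}-2\sum_{l\ge1}e^{-4l^2}\Big)\ge\frac{16^k}{8\sqrt n}.$$
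For such $t$ the function $\Xi U'''$ is $C64^k$-Lipschitz in $z$. By \eqref{eq:free}, replacing $\sqrt{V_t}\,G$ by $F_t$ costs at most $C64^k\beta\sqrt{\log T}$. These errors integrate to $O(4^n\beta\sqrt{\log T})=O(1)$. Thus $\EE q(F^T)-\EE q(G)\ge\beta(\sqrt n/192-C)$, and $n\asymp\log T$.
\end{proof}

\section{Application to non-linear Hawkes processes}\label{sec:hawkes}

\subsection{Convergence rates}

In this section $\boldsymbol\lambda(t,\omega)=h\big(\mu+\sum_{s\in\omega,\,s<t}\phi(t-s)\big)$, so that $H$ is the Hawkes process with empty history.

\begin{assumption}\label{ass:hawkes}
The function $h:\RR\to\RR_+$ is $\alpha$-Lipschitz, $\nu:=h(\mu)>0$, and $\phi:\RR_+\to\RR$ satisfies $\alpha\|\phi\|_1\le\rho<1$.
\end{assumption}

By \cite[Theorem 1]{BM} and its proof, the same equation on the whole line, driven by an extension of $N$, has a stationary solution $\lambda^\infty$ with finite mean. We set
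$$\sigma^2=\EE\lambda_0^\infty,\qquad \overline H_T=\frac{H_T-\EE H_T}{\sqrt{\Var H_T}},\qquad \epsilon_T=\int_0^\infty\Big(\frac tT\wedge1\Big)|\phi(t)|\,dt .$$
Note that $\epsilon_T\to0$, and that $\epsilon_T=O(T^{-1/2})$ if $\int\sqrt t\,|\phi|<\infty$.

\begin{theorem}\label{thm:hawkes}
Under Assumption \ref{ass:hawkes}, the following hold for all $T\ge1$, for $d=d_W$ and for $d=d_K$.
\begin{enumerate}
\item $d\big(M_T/\sqrt{\EE H_T},G\big)\le CT^{-1/2}$ and $d\big(M_T/\sqrt T,\sigma G\big)\le C(T^{-1/2}+\epsilon_T)$.
\item If $\boldsymbol\lambda$ is bounded below by a positive constant, then $d\big(\int_0^T(T\lambda_t)^{-1/2}dM_t,G\big)\le CT^{-1/2}$.
\item We have $\Var H_T\asymp T$ and
$$\frac c{\sqrt T}\le d(\overline H_T,G)\le\frac C{\sqrt T}\Big(1+\int_0^T\sqrt t\,|\phi(t)|\,dt\Big).$$
\end{enumerate}
\end{theorem}

For $d_W$, the second statement is in \cite[Section 4.4]{CMR} when $h$ is non-decreasing and $\phi$ is non-negative with a first moment.

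\begin{proof}
Put $\kappa=\alpha|\phi|$ and $\bar\kappa(t)=\int_t^\infty\kappa$, so that $\int_0^\ell\bar\kappa=\alpha\ell\epsilon_\ell$. Assumption \ref{ass:stable} holds with $\kappa\1_{(0,T]}$, both for $(\mathbf a,\mathbf b)=(1,0)$ and for $(1,\boldsymbol\lambda)$. Lemma \ref{lem:weights} gives $\EE\lambda_t\le C$. Since $\lambda_t\ge\nu-\int_{(0,t)}\kappa(t-s)dH_s$, every interval $I=(i,i+\ell]$ satisfies
\begin{equation}\label{eq:meanlow}
(1+\rho)\,\EE\Lambda(I)\ge\nu\ell-C\ell\epsilon_\ell\1_{i>0}.
\end{equation}

\textbf{The martingale.} By \eqref{eq:meanlow}, $\Var M_T=\EE H_T\ge\nu T/2$, and Theorem \ref{thm:main} gives the first bound. Next,
$$\EE|\lambda_t^\infty-\lambda_t|\le\sigma^2\bar\kappa(t)+\int_0^t\kappa(t-s)\,\EE|\lambda_s^\infty-\lambda_s|\,ds .$$
Integrating in $t$, as in \cite{CMR}, we get
\begin{equation}\label{eq:bias}
\int_0^T\EE|\lambda^\infty_t-\lambda_t|\,dt\le\frac{\alpha\sigma^2}{1-\rho}\,T\epsilon_T .
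\end{equation}
Let $\sigma_T^2=\EE H_T/T\asymp1$. Then $d(\sigma_TG,\sigma G)\asymp|\sigma_T^2-\sigma^2|\le C\epsilon_T$, which gives the second bound.

\textbf{The self-normalized martingale.} Suppose $\boldsymbol\lambda\ge h_0>0$. For $h_0\le l\le l'$,
$$\int_0^\infty\Big|\frac{\1_{\theta\le l'}}{\sqrt{l'}}-\frac{\1_{\theta\le l}}{\sqrt l}\Big|\,d\theta\le\frac{2(l'-l)}{\sqrt{h_0}} .$$
So Theorem \ref{thm:main} applies to $\mathbf a=\frac12\sqrt{h_0/\boldsymbol\lambda}$ and $\mathbf b=0$, for which $\Var S=h_0T/4$.

\textbf{The number of events.} The bound $\Var H_T\le CT$ follows from \eqref{eq:A}. For the reverse bound, fix $I=(i,i+\ell]\subset(0,T]$ with $\ell\ge1$. Let $H'$ be built from $N$ after deleting the atoms in $I\times\RR_+$, and let $n'$ be the number of points of $H\triangle H'$ after time $i+\ell$. The Lipschitz property gives
$$\EE_in'\le\EE_i\int_I\lambda_t\,\bar\kappa(i+\ell-t)\,dt+\rho\,\EE_in' .$$
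Hence $B=\EE_i[H_T-H'_T]$ satisfies $|B|\le C\,\EE_i\Lambda(I)$ and $\EE B\ge\EE\Lambda(I)-C\ell\epsilon_\ell$. By \eqref{eq:meanlow} and \eqref{eq:poincare}, we can fix $\ell$, independently of $i$ and $T$, such that $\EE B\ge\nu\ell/4$ and $\|B\|_2\le C\ell$.

On the event $\{H(I)=0\}$ we have $H=H'$. Since $\EE_{i+\ell}H_T'=\EE_iH'_T$, the increment $\EE_{i+\ell}H_T-\EE_iH_T$ equals $-B$ on this event. Given $\mathcal F_i$, the event has probability $e^{-B'}$, where $B'=\int_I\boldsymbol\lambda(t,H\cap(0,i])dt$ and $\EE B'\le C\ell$. For any $K>0$, splitting on $\{B'\le K\}$ gives
$$\nu\ell/4\le e^{K/2}\,\EE[B^2e^{-B'}]^{1/2}+C\ell\,(C\ell/K)^{1/2}.$$
Taking $K$ large, we obtain $\EE[(\EE_{i+\ell}H_T-\EE_iH_T)^2]\ge\EE[B^2e^{-B'}]\ge c$. Summing over disjoint intervals yields $\Var H_T\ge c\lfloor T/\ell\rfloor$. For $T\le\ell$, we use $\Var H_T\ge\PP(H_T=0)(\EE H_T)^2\ge e^{-\nu\ell}\nu^2/4$.

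Theorem \ref{thm:main} now gives the upper bound on $d(\overline H_T,G)$. The lower bound holds because $\overline H_T$ takes its values in a lattice of span $\asymp T^{-1/2}$. For $d_W$ one tests the distance to this lattice, and for $d_K$ a gap of the lattice next to the origin.
\end{proof}

\begin{remark}
The term $\epsilon_T$ cannot be removed. For a linear Hawkes process, $\lambda^\infty\ge\lambda$ and $\sigma^2-\EE\lambda_t\ge\sigma^2\int_t^\infty\phi$. Hence $\sigma^2-\sigma_T^2\ge\sigma^2\epsilon_T$, and $d(M_T/\sqrt T,\sigma G)\ge c\epsilon_T-CT^{-1/2}$. In the linear case, \eqref{eq:CMR} therefore holds if and only if $\int_t^\infty\phi=O(t^{-1/2})$.
\end{remark}

\subsection{Optimality of the rate for the number of events}

\begin{theorem}\label{thm:sharp}
Let $R$ be a positive function with $R(T)\to0$ and $\sqrt T\,R(T)\to\infty$. There exist a function $h$ with values in $[1,2]$ and a bounded non-increasing kernel $\phi\ge0$, satisfying Assumption \ref{ass:hawkes} with $\mu=0$, and a sequence $T_k\to\infty$ such that
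$$d_W(\overline H_{T_k},G)\asymp d_K(\overline H_{T_k},G)\asymp\frac1{\sqrt{T_k}}\Big(1+\int_0^{T_k}\sqrt t\,\phi(t)\,dt\Big)\asymp R(T_k).$$
\end{theorem}

The kernel will be a sum of flat pieces of very different lengths $n_k$. The function $h$ reads off the number of events in the last $n_k$ units of time, and reacts only when this number exceeds its mean. This skews the law of $H_{2n_k}$.

\begin{proof}
Fix $\eta\in(0,1/6]$, to be chosen at the end. The constants $C$ below do not depend on $\eta$ or $k$, and $o(1)$ refers to $k\to\infty$.

\textbf{Step 1: construction.} We take $\phi=\sum_{k\ge1}\tau_k\1_{[0,n_k]}$ and define $h$ successively on the lattices $\tau_k\ZZ$. Start with $n_0=\tau_0=1$ and $h=1$ on $\ZZ$. At stage $k$, let $H^{(k)}$ be the Hawkes process with kernel $\sum_{1\le j<k}\tau_j\1_{[0,n_j]}$, and let $\sigma_k^2\in[1,2]$ be its stationary mean intensity. Both involve only the values of $h$ on $\tau_{k-1}\ZZ$. Choose a large integer $n_k$ and set $\tau_k=\tau_{k-1}/\lceil\tau_{k-1}n_k/R(2n_k)\rceil$. By the assumptions on $R$, we can arrange that $c_k=\tau_kn_k$ satisfies
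\begin{equation}\label{eq:choice}
\tfrac12R(2n_k)\le c_k\le R(2n_k),\qquad c_k\le\eta2^{-k}\tau_{k-1},\qquad c_k\sqrt{n_k}\ge k\,n_{k-1}.
\end{equation}
For $p\in\tau_{k-1}\ZZ$, put
\begin{equation}\label{eq:h}
h(p+\tau_kl)=h(p)+\tau_k\,(l-\sigma_k^2n_k)_+,\qquad l=0,1,\dots,3n_k,
\end{equation}
and interpolate linearly at the lattice points between $p+3c_k$ and $p+\tau_{k-1}$.

If $h$ was $L$-Lipschitz with $L\ge1$, it is now $L'$-Lipschitz with $L'+1=(L+1)/(1-3c_k/\tau_{k-1})$. Its supremum has grown by at most $2c_k$. Since $\sum_k3c_k/\tau_{k-1}\le1/2$, the function $h$ extends to a $3$-Lipschitz function with values in $[1,1+2\eta]$. Moreover $3\|\phi\|_1\le3\eta\le1/2$.

From now on we write $n=n_k$, $T=T_k=2n$ and $H^\circ=H^{(k)}$, with intensity $\lambda^\circ$. By \eqref{eq:choice},
\begin{equation}\label{eq:tail}
\sum_{j>k}\tau_j\le\tau_k/n\qquad\text{and}\qquad 1+\int_0^T\sqrt t\,\phi(t)\,dt\asymp c_k\sqrt n .
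\end{equation}
In view of Theorem \ref{thm:hawkes}, it remains to bound both distances below by a multiple of $c_k$. Let $q(z)=\int_0^ze^{-s^2/2}ds$, $W_t=H^\circ([t-n,t))$ and
$$X=\frac{H_T-\EE H_T}{\sqrt n},\qquad X^\circ=\frac{H^\circ_T-\EE H^\circ_T}{\sqrt n},\qquad Y=n^{-3/2}\int_0^T(W_t-\sigma_k^2n)_+\,dt .$$

\textbf{Step 2: comparison of $H^\circ$ with a Poisson process.} For an interval $I\subset(0,T]$, let $\Pi(I)=N(I\times[0,1])-|I|$. The difference $H^\circ(I)-\sigma_k^2|I|-\Pi(I)$ is the sum of three terms:
\begin{itemize}
\item a compensated integral, of variance $\EE\int_I(\lambda^\circ_t-1)dt\le2\eta T$;
\item $\int_I(\lambda^\circ_t-\EE\lambda_t^\circ)dt$, of variance at most $C\eta^2T$ by \eqref{eq:poincare};
\item $\int_I(\EE\lambda^\circ_t-\sigma_k^2)dt$, which is $O(n_{k-1})=o(\sqrt n)$ by \eqref{eq:bias}.
\end{itemize}
Set $X^\Pi=\Pi((0,T])/\sqrt n$ and $Y^\Pi=n^{-3/2}\int_n^{2n}\Pi([t-n,t))_+dt$. For $t<n$ we have $\|(\Pi((0,t))-(n-t))_+\|_2\le\min(\sqrt n,Cn/(n-t))$, and the integral of this bound over $(0,n)$ is $o(n^{3/2})$. Therefore
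$$\|X^\circ-X^\Pi\|_2+\|Y-Y^\Pi\|_2\le C\sqrt\eta+o(1).$$
In particular $\|Y\|_2\le C$, and $\Var H_T^\circ\ge n$ if $\eta$ is small and $k$ is large. Let $G'$ be an independent copy of $G$. The CLT for Poisson variables gives
$$\Cov(q'(X^\Pi),Y^\Pi)\longrightarrow\Cov(q'(G+G'),G_+)=2^{-3/2}\Cov(e^{-G^2/4},|G|)=:-c_*<0 .$$
Finally, $q$ is odd, so Theorem \ref{thm:main} applied to $H^\circ$ gives $|\EE q(X^\circ)|\le C\sqrt{n_{k-1}/n}$. Altogether,
\begin{equation}\label{eq:step2}
\EE q(X^\circ)=o(c_k),\qquad\Cov(q'(X^\circ),Y)\le-c_*+C\sqrt\eta+o(1).
\end{equation}

\textbf{Step 3: comparison of $H$ with $H^\circ$.} Let $\boldsymbol\lambda$ be the intensity function of $H$. By \eqref{eq:h} and \eqref{eq:tail},
$$\big|\boldsymbol\lambda(t,H^\circ)-\lambda_t^\circ-\tau_k(W_t-\sigma_k^2n)_+\big|\le4\tau_k(W_t-3n)_++3\tau_kH_T^\circ/n .$$
Since $W_t$ is dominated by a Poisson variable of mean $2n$, the right-hand side has mean at most $C\tau_k$. Let $\mathcal D=\EE\int_0^T|\lambda_t-\lambda_t^\circ|dt$. We have $\EE\int_0^T|\lambda_t-\boldsymbol\lambda(t,H^\circ)|dt\le3\eta\mathcal D$. Hence $\mathcal D\le3\eta\mathcal D+c_k\sqrt n\,\EE Y+Cc_k$, and so $\mathcal D\le Cc_k\sqrt n$. The variable $H_T-H_T^\circ-\int_0^T(\lambda_t-\lambda_t^\circ)dt$ is centered with variance $\mathcal D$. As $c_k\sqrt n\to\infty$, we obtain
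$$\EE\big|H_T-H^\circ_T-c_k\sqrt n\,Y\big|\le3\eta\mathcal D+Cc_k+\sqrt{\mathcal D}\le(C\eta+o(1))\,c_k\sqrt n .$$

\textbf{Step 4: conclusion.} By Step 3, $\EE|X-X^\circ-c_k(Y-\EE Y)|\le(C\eta+o(1))c_k$. Since $|q'|\le1$ and $|q''|\le1$, Taylor's formula and \eqref{eq:step2} give
$$\EE q(X)\le\big(-c_*+C\sqrt\eta+o(1)\big)c_k\le-c_*c_k/2$$
for $\eta$ small and $k$ large. Now $q(X)=q(\|X\|_2\,\overline H_T)$, and $z\mapsto q(\|X\|_2z)$ is odd, $C$-Lipschitz and of total variation $\sqrt{2\pi}$. Hence $|\EE q(X)|\le C\,d(\overline H_T,G)$ for both distances.
\end{proof}

\begin{remark}
With $R(T)=T^{-1/2}\log(eT)$, the kernel above satisfies $\int t^\gamma\phi(t)dt\le\sum_kc_kn_k^\gamma<\infty$ for every $\gamma\in[0,1/2)$. So $1/2$ is the smallest moment exponent that guarantees the rate $T^{-1/2}$ for $H_T$.
\end{remark}

\section{Application to locally stationary and nearly unstable Hawkes processes}\label{sec:other}

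We turn to two further models considered in \cite{CMR}, in which the intensity depends on $T$ and $\phi\ge0$.

\begin{corollary}
Let $\lambda_t=\mu(t/T)+\gamma(t/T)\int_{(0,t)}\phi(t-s)dH_s$, where $\mu,\gamma:[0,1]\to\RR_+$ are bounded and measurable, $\int_0^1\mu>0$ and $\|\phi\|_1\sup\gamma<1$. Then $d(M_T/\sqrt{\EE H_T},G)\le CT^{-1/2}$ for both distances.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies with $\kappa=(\sup\gamma)\,\phi\1_{(0,T]}$, since $\Var M_T\ge T\int_0^1\mu$.
\end{proof}

\begin{corollary}
Let $\lambda_t=\mu+(1-1/T)\int_{(0,t)}\phi(t-s)dH_s$, with $\mu>0$ and $\|\phi\|_1=1$, be the nearly unstable intensity of \cite{JR}. Then
$$d_W\Big(\int_0^T\frac{dM_t}{\sqrt{T\lambda_t}},G\Big)\le C\sqrt{\frac{\log(e+\mu T)}{\mu T}} .$$
\end{corollary}

\begin{proof}
This is Theorem \ref{thm:free} with $f^T=g^T=\lambda\ge\mu$ and $\sigma=1$.
\end{proof}

The bounds of \cite[Section 7]{CMR} for this quantity contain terms that are not shown to vanish. We do not know whether the logarithm is needed for this particular process.

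\section{Technical Lemmata}\label{sec:tech}

Assumption \ref{ass:stable} is in force, and the constants depend only on $\rho$ and $\nu$. Fix $\eps\in(0,1)$ with $(1+\eps)^3\rho<1$, and put $\psi=\sum_{n\ge1}(1+\eps)^n\kappa^{*n}$. Since the square root is subadditive,
\begin{equation}\label{eq:psi}
\|\psi\|_1\le C\|\kappa\|_1,\qquad\int_0^\infty\sqrt r\,\psi(r)\,dr\le C\int_0^T\sqrt r\,\kappa(r)\,dr .
\end{equation}

Let $\chi_x=\1_{\theta\le\lambda_t}$. Adding an atom $x$ with $\chi_x=0$ does not change $H$. If $\chi_x=1$, it has the same effect as adding $(t,0)$, and we mark this effect by a superscript $t$. For $s>t$, put
$$\xi_s^t=\sum_{r\in H\triangle H^t,\ r<s}\kappa(s-r),\qquad\Delta_t=3\,\#(H\triangle H^t)+\int|u^t_y-u_y|\,N(dy).$$
Assumption \ref{ass:stable} gives
\begin{equation}\label{eq:xi}
\max\Big(|\lambda_s^t-\lambda_s|,\ |b_s^t-b_s|,\ \int_0^\infty|u^t_{(s,\theta)}-u_{(s,\theta)}|\,d\theta\Big)\le\xi_s^t,\qquad\int_t^T\xi_s^t\,ds\le\rho\,\#(H\triangle H^t).
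\end{equation}
For an interval $I$, let $S_I=\delta(u\1_I)+\int_Ib_sds$. Then
\begin{equation}\label{eq:DS}
D_xS_I=\chi_x\Big(a_t\1_I(t)+\delta\big((u^t-u)\1_I\big)+\int_I(b^t_s-b_s)\,ds\Big),\qquad|D_xS_I|,\ |D_x\Lambda(I)|\le\chi_x\Delta_t .
\end{equation}

The first two lemmas show that the effect of one added point stays under control after certain changes of probability. For $Y=1$, part (b) below is essentially \cite[Lemma A.2.8]{CMR}.

\begin{definition}
A positive integrable variable $Y$ is admissible after $t$ if $\EE_rD_yY\le\eps\,\EE_rY$ for almost every $y=(r,\vartheta)$ with $r>t$. It is admissible if this holds with $t=0$.
\end{definition}

\begin{lemma}\label{lem:weights}
The variable $H_T$ has a finite exponential moment. There are $c_0>0$ and $C_0\ge1$ such that:
\begin{enumerate}
\item[(a)] $\EE_t[e^{c_0\Delta_t}Y]\le C_0\,\EE_tY$, if $Y$ is admissible after $t$;
\item[(b)] $\EE_t[\xi^t_sY]\le\psi(s-t)\,\EE_tY$ for all $s>t$, if $Y$ is admissible after $t$;
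\item[(c)] $\EE[\lambda_sY]\le C\,\EE Y$ for all $s$, if $Y$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\QQ=Y\,d\PP/\EE Y$ and $\gamma_y=\EE_r[Y^y]/\EE_rY$. For a predictable $\zeta\ge0$, the Mecke formula gives
$$\EE\Big[Y\int\zeta\,dN\Big]=\EE\int\zeta_yY^y\,dy=\EE\Big[Y\int\zeta_y\gamma_y\,dy\Big].$$
So under $\QQ$ the measure $N$ has intensity $\gamma$, which is at most $1+\eps$ after $t$. If $0\le\zeta\le\eps$, then $e^\zeta-1\le(1+\eps)\zeta$. If moreover $\zeta$ vanishes up to time $t$, the exponential supermartingale yields
\begin{equation}\label{eq:exp}
\EE^\QQ_t\exp\Big(\int\zeta\,dN-(1+\eps)^2\int\zeta_y\,dy\Big)\le1 .
\end{equation}

For admissible $Y$, take $\zeta=\eps\chi$, stopped at the $n$-th point of $H$. Since $\Lambda((0,s])\le\nu T+\rho H_s$, letting $n\to\infty$ shows that $H_T$ has an exponential moment under $\QQ$. This applies to $Y=1$, and in the same way to $H^t$.

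Now take $\zeta=\frac\eps3(|\chi^t-\chi|+\eps|u^t-u|)$. By \eqref{eq:xi}, the exponent in \eqref{eq:exp} is at least
$$\frac\eps3\Big(\big(1-(1+\eps)^3\rho\big)\,\#(H\triangle H^t)+\eps\int|u^t-u|\,dN-1\Big).$$
This proves (a). The function $e(s)=\EE_t^\QQ\xi_s^t$ is therefore integrable, and by \eqref{eq:xi},
$$e(s)\le\kappa(s-t)+(1+\eps)\int_t^s\kappa(s-r)\,e(r)\,dr .$$
Iterating gives (b) for almost every $s$, and inserting this back gives (b) for every $s$. In the same way, $e(s)=\EE^\QQ\lambda_s$ is integrable and satisfies $e\le\nu+(1+\eps)\kappa*e$, which gives (c).
\end{proof}

We record two consequences of the case $Y=1$. First, by \eqref{eq:CO} and \eqref{eq:DS},
\begin{equation}\label{eq:A}
F:=S-\EE S=\delta(\chi A),\qquad A_t=a_t+\int_t^T\EE_t[b_s^t-b_s]\,ds,\qquad|A_t|\le C,\qquad V=\int_0^T\lambda_tA_t^2\,dt .
\end{equation}
Second, for a bounded deterministic $p$, we have $|\EE_tD_x\int\lambda_sp(s)ds|\le\chi_x\int\psi(s-t)|p(s)|ds$. So \eqref{eq:CO} and Young's inequality give
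\begin{equation}\label{eq:poincare}
\Var\int_0^T\lambda_sp(s)\,ds\le C\|\kappa\|_1^2\,\|p\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:harnack}
Let $K\ge K_0:=2C_0/(c_0\eps)$, and let $Y$ be positive and integrable with $|D_x\log Y|\le\chi_x\Delta_t/K$. Then
\begin{equation}\label{eq:harnack}
\EE_t|D_xY|\le\frac{\eps K_0}{2K}\,\chi_x\,\EE_tY,
\end{equation}
so that $Y$ is admissible. If $K\ge2K_0$, then for every time $t$ and every interval $I$,
\begin{equation}\label{eq:pair}
\EE\big[\lambda_tY(1+\Lambda(I))\big]\le C(1+|I|)\,\EE Y .
\end{equation}
\end{lemma}

\begin{proof}
Truncating $\log Y$ preserves the hypothesis. By Fatou's lemma and dominated convergence, it is enough to prove \eqref{eq:harnack} when $\log Y$ is bounded. For $p\in[0,1]$, let $Y_p=e^{p\log Y}$, and let $\Gamma(p)$ be the essential supremum of $\EE_t|D_xY_p|/\EE_tY_p$ with respect to $\PP\otimes dx$. Then $\Gamma$ is continuous and $\Gamma(0)=0$.

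Suppose that $\Gamma(p)\le\eps$, so that $Y_p$ is admissible. By convexity, $e^{\Delta_t/K}-1\le e^{c_0\Delta_t}/(c_0K)$. Lemma \ref{lem:weights}(a) then gives
$$\EE_t|D_xY_p|\le\chi_x\,\EE_t\big[(e^{\Delta_t/K}-1)Y_p\big]\le\frac{\eps K_0}{2K}\,\chi_x\,\EE_tY_p ,$$
and so $\Gamma(p)\le\eps/2$. Thus $\Gamma$ takes no value in $(\eps/2,\eps]$. By continuity $\Gamma(1)\le\eps/2$, and the last display with $p=1$ is \eqref{eq:harnack}.

If $K\ge2K_0$, then by \eqref{eq:DS} the variable $Y(2K_0+\Lambda(I))$ satisfies the hypothesis with $K_0$. We get \eqref{eq:pair} by applying Lemma \ref{lem:weights}(c) to this variable and then to $Y$.
\end{proof}

The next lemma bounds the remainder in Stein's identity by an average of $|v''|$ near $F$, rather than by its supremum. This is what gives access to the Kolmogorov distance.

\begin{lemma}\label{lem:remainder}
Let $v$ have a bounded Lipschitz derivative. Put $\pi_k(z)=e^{-|z|/k}/(2k)$ and $w_k=|v''|*\pi_k$. Then, with $m$ as in Theorem \ref{thm:main},
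$$\big|\EE[Fv(F)-Vv'(F)]\big|\le CT(1+m)\sup_{2K_0\le k\le2K_0+\sqrt T}\EE w_k(F).$$
\end{lemma}

\begin{proof}
We may assume that $v'$ is not constant, so that $w_k>0$. Put $p_k=v'*\pi_k$. The function $\log w_k$ is $1/k$-Lipschitz, and
\begin{equation}\label{eq:laplace}
|p_k'|\le w_k,\qquad|v'-p_k|\le kw_k,\qquad|v'(z+z')-v'(z)|\le2k\,e^{|z'|/k}w_k(z).
\end{equation}
For the second inequality, note that $v'-p_k=v''*(k\pi_k\operatorname{sgn})$. For $k\ge2K_0$, Lemma \ref{lem:harnack} applies to $W=w_k(F)$ with $K=k$. We write $W_r=\EE_rW$. Since $1/k\le c_0/2$, Lemma \ref{lem:weights}(a) gives
\begin{equation}\label{eq:W}
\EE_r\big[\Delta_re^{\Delta_r/k}W\big]\le C_1W_r,\qquad\text{and hence}\qquad\EE_r|D_yp_k(F)|\le C_1\chi_yW_r .
\end{equation}
By \eqref{eq:CO}, \eqref{eq:DS} and \eqref{eq:A},
$$\EE[Fv(F)-Vv'(F)]=\int_0^T\EE\big[\lambda_tA_t(B_1+B_2+B_3)\big]\,dt,$$
where
\begin{gather*}
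B_1=\EE_t\big[v(F^t)-v(F)-v'(F)(F^t-F)\big],\qquad B_2=\EE_t\big[v'(F)\,\delta(u^t-u)\big],\\
B_3=\int_t^T\Cov_t\big(v'(F),b_s^t-b_s\big)\,ds,
\end{gather*}
and $\Cov_t$ is the covariance given $\mathcal F_t$.

\textbf{Upper bound of $B_1$ and $B_2$.} Take $k=2K_0$. By \eqref{eq:laplace} and \eqref{eq:W}, we have $|B_1|\le CW_t$ and $\EE_r|D_yv'(F)|\le CW_r$. Using \eqref{eq:CO}, \eqref{eq:xi} and Lemma \ref{lem:weights}(b), we get
$$|B_2|\le C\int_t^T\EE_t[\xi_r^tW]\,dr\le CW_t .$$
By Lemma \ref{lem:weights}(c), these two terms contribute at most $CT\,\EE w_k(F)$. If $\mathbf b\equiv0$, the proof is complete.

\textbf{Upper bound of $B_3$.} Fix $t<s$ and take now $k=2K_0+\sqrt{s-t}$. For $r\ge t$, put $P_r=\EE_rp_k(F)-\EE_tp_k(F)$. By \eqref{eq:laplace} and Lemma \ref{lem:weights}(b), replacing $v'$ by $p_k$ changes the covariance by at most $2k\psi(s-t)W_t$. Since $b_s^t-b_s$ is $\mathcal F_s$-measurable,
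$$\big|\Cov_t(p_k(F),b^t_s-b_s)\big|\le\EE_t\big[\xi_s^t|P_s|\big].$$
By \eqref{eq:harnack} and \eqref{eq:W}, the variable $Y=|P_s|+2C_1W/\eps$ satisfies $\EE_rD_yY\le2C_1W_r\le\eps\,\EE_rY$ for $r>t$. So it is admissible after $t$, and Lemma \ref{lem:weights}(b) gives
\begin{equation}\label{eq:cov}
\big|\Cov_t(v'(F),b^t_s-b_s)\big|\le C\psi(s-t)\big(kW_t+\EE_t|P_s|\big).
\end{equation}

To bound $\EE_t|P_s|$, consider the planar martingale $(P_r,kW_r)_{r\ge t}$. Its norm is at least $kW_r$. By \eqref{eq:harnack} and \eqref{eq:W}, its Clark--Ocone integrand has norm at most $C\chi_yW_r$. For vectors $\mathbf m\ne0$ and $\mathbf z$ we have
$$|\mathbf m+\mathbf z|\le|\mathbf m|+\frac{\mathbf m\cdot\mathbf z}{|\mathbf m|}+\frac{|\mathbf z|^2}{2|\mathbf m|}.$$
Itô's formula for the norm therefore yields
$$\EE_t|P_s|\le kW_t+\frac Ck\,\EE_t\int_t^s\lambda_rW_r\,dr=kW_t+\frac Ck\,\EE_t\big[W\Lambda((t,s])\big].$$
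We insert this in \eqref{eq:cov} and use \eqref{eq:pair} together with $1+s-t\le k^2$. This gives
$$\EE\big[\lambda_t\,|\Cov_t(v'(F),b^t_s-b_s)|\big]\le C\psi(s-t)\,(1+\sqrt{s-t})\,\EE w_k(F).$$
It remains to integrate in $s$ and $t$ and to use \eqref{eq:psi}.
\end{proof}

We finally estimate the variance of $V$. Differentiating $A_t$ would bring in second differences of $\boldsymbol\lambda$, which the Lipschitz condition controls poorly. We work instead with conditional variances of dyadic blocks, in the spirit of Peligrad and Utev \cite{PU}.

\begin{lemma}\label{lem:variance}
We have $\sqrt{\Var V}\le C\sqrt T\,(1+m)$.
\end{lemma}

\begin{proof}
For $I=(i,i']\subset(0,T]$, put
$$A^I_t=a_t+\int_t^{i'}\EE_t[b^t_s-b_s]\,ds,\qquad V_I=\int_I\lambda_t(A_t^I)^2\,dt,\qquad\psi_I(t)=\int_I\psi(s-t)\,ds .$$

\textbf{Step 1: influence of the past on a block.} We claim that, for $t<i$,
\begin{equation}\label{eq:block}
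|\EE_tD_xV_I|\le C\chi_x\,\psi_I(t)\,\big(1+\EE_t\Lambda(I)\big)^{1/2}.
\end{equation}
Let $Z=S_I-\EE_iS_I=\delta(\chi A^I\1_I)$, so that $\EE_iV_I=\EE_iZ^2$. The variable $Z^x-Z-D_xS_I$ is $\mathcal F_i$-measurable, and $\EE_i[Z^x+Z]=0$. Hence
$$\EE_tD_xV_I=\EE_t\big[(Z^x)^2-Z^2\big]=\EE_t\big[(Z^x+Z)\,D_xS_I\big].$$
For $r>t$ we have $\EE_r|D_yZ|\le2\,\EE_r\Delta_r\le C$. Adding $x$ to the configuration, we also get $\EE_r|D_yZ^x|\le C$. In particular, $|Z|+|Z^x|+C'$ is admissible after $t$ for a large constant $C'$. We expand $D_xS_I$ by \eqref{eq:DS}, and treat the divergence by \eqref{eq:CO} and the time integral by Lemma \ref{lem:weights}(b). This gives
$$|\EE_tD_xV_I|\le C\chi_x\,\psi_I(t)\,\big(1+\EE_t|Z|+\EE_t|Z^x|\big).$$
Finally, $\EE_tZ^2\le C\,\EE_t\Lambda(I)$ and $\EE_t(Z^x)^2\le C\,\EE_t[\Lambda(I)+\Delta_t]$. This proves \eqref{eq:block}.

\textbf{Step 2: dyadic decomposition.} Let $J=\lfloor\log_2T\rfloor$ and $\ell_j=2^{j-J}T$, so that $1\le\ell_0<2$. For $0\le j\le J$, let $\mathcal I_j$ be the partition of $(0,T]$ into intervals of length $\ell_j$. For $I\in\mathcal I_0$, put $R_I=V_I$. For $I\in\mathcal I_j$ with $j\ge1$, with left half $I'$ and right half $I''$, put $R_I=V_I-V_{I'}-V_{I''}$. Then
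$$V=\sum_{j=0}^JR^{(j)},\qquad R^{(j)}=\sum_{I\in\mathcal I_j}R_I .$$
For $j\ge1$, we have $R_I=\int_{I'}\lambda_t\big((A_t^I)^2-(A_t^{I'})^2\big)dt$. Hence $|R_I|\le C\int\lambda_tp(t)dt$, with $p=\1_{I'}\psi_{I''}$. The set $\{t\in I':t+r\in I''\}$ has measure at most $r\1_{r\le\ell_j}$. By Minkowski's inequality,
$$\|p\|_1\le\int_0^{\ell_j}r\,\psi(r)\,dr,\qquad\|p\|_2\le\int_0^{\ell_j}\sqrt r\,\psi(r)\,dr .$$
For $j=0$, we have $R_I\le C\Lambda(I)$. In both cases, \eqref{eq:poincare} and $\EE\lambda_t\le C$ give
\begin{equation}\label{eq:RI}
\|R_I\|_2\le C\beta_j,\qquad\beta_j=1+\int_0^{\ell_j}r\,\psi(r)\,dr .
\end{equation}

\textbf{Step 3: variance at one scale.} By \eqref{eq:CO}, $\Var R^{(j)}=\EE\int\big(\sum_{I\in\mathcal I_j}\EE_tD_xR_I\big)^2dx$. For a given $t$, the blocks that end before $t$ contribute nothing to the sum. Among the others, call $I=(i,i']$ near if $i<t+\ell_j$, and far otherwise. There are at most two near blocks, so by \eqref{eq:RI},
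$$\EE\int\Big(\sum_{I\text{ near}}\EE_tD_xR_I\Big)^2dx\le2\sum_{I\in\mathcal I_j}\Var R_I\le C\,\frac T{\ell_j}\,\beta_j^2 .$$
For the far blocks, $\sum_I\psi_I(t)\le\bar\psi_j:=\int_{\ell_j}^\infty\psi$. By \eqref{eq:block}, the Cauchy--Schwarz inequality and \eqref{eq:pair} with $Y=1$,
$$\EE\int\Big(\sum_{I\text{ far}}\EE_tD_xR_I\Big)^2dx\le C\bar\psi_j\int_0^T\sum_{I\text{ far}}\psi_I(t)\,\EE\big[\lambda_t(1+\Lambda(I))\big]\,dt\le CT\ell_j\,\bar\psi_j^2 .$$
We conclude that
$$\sqrt{\Var V}\le C\sqrt T\sum_{j=0}^J\big(\ell_j^{-1/2}\beta_j+\ell_j^{1/2}\bar\psi_j\big)\le C\sqrt T\Big(1+\int_0^\infty\sqrt r\,\psi(r)\,dr\Big),$$
because $r\sum_{\ell_j\ge r}\ell_j^{-1/2}+\sum_{\ell_j\le r}\ell_j^{1/2}\le C\sqrt r$. The lemma follows from \eqref{eq:psi}. If $\mathbf b\equiv0$, then $R^{(j)}=0$ for $j\ge1$, and the term $j=0$ is at most $C\sqrt T$.
\end{proof}

\end{document}
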